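\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MT}{\textsf{MaxT}}
\newcommand{\MM}{\textsf{MinR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{\bf The Approximation Threshold of Preemptive Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the preemptive resource allocation problem, jobs with time windows, lengths, weights and resource requirements compete for $m$ identical hosts. Jobs may share a host, and they may be preempted and migrated. Sarpatwar, Schieber and Shachnai gave constant-factor approximations for \emph{throughput maximization} (\MT) when the jobs have enough slack, and an $\Omega(1/\log n)$-approximation in general.

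We show that the best ratio achievable for \MT\ in polynomial time is $1-\Theta(1/\sqrt m)$, unless $\mathrm{NP}=\mathrm{RP}$. We first present a randomized $(1-O(1/\sqrt m))$-approximation algorithm that needs neither slack nor resource augmentation. We then prove that, for an absolute constant $c>0$ and every fixed $m\ge1$, the ratio $1-c/\sqrt m$ is NP-hard to achieve. In particular, there is no PTAS even for one host. For \emph{resource minimization} (\MM) with one resource we obtain a schedule on $\OPT+O(\log\OPT)$ hosts.
\end{abstract}

\section{Introduction}

A data center can run several virtual machines on one host, suspend any of them, and resume it elsewhere. When demand exceeds capacity, the operator has to decide which requests to serve, or how many hosts to add. Sarpatwar, Schieber and Shachnai~\cite{SSS} introduced the following model for these decisions.

Time is divided into slots. Each job $j$ in a set $J$ of $n$ jobs has a window $\chi_j=[r_j,d_j]$, a length $p_j\le|\chi_j|$, a size $s_j\in(0,1]$ and a weight $w_j\ge0$. The job is completed if it runs in $p_j$ distinct slots of its window, on one host in each slot. The jobs that share a host in a slot must have total size at most $1$.

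In \emph{throughput maximization} (\MT) we have $m$ hosts, and we seek a schedule whose completed jobs have maximum total weight. In \emph{resource minimization} (\MM) all jobs must be completed on as few hosts as possible. These problems contain multiple knapsack with equal capacities and bin packing, respectively. They also model the placement of advertisements.

The main difficulty in \MT\ is that a job earns nothing unless all of its units are processed. A job may need almost every slot of a very long window, so a single overloaded slot can make it worthless. We determine, up to a constant factor, how much throughput an efficient algorithm has to lose.

\subsection{Prior Work}

An instance has slackness $\lambda$ if $p_j\le\lambda|\chi_j|$ for all $j$. The paper~\cite{SSS} gives an $\Omega(1)$-approximation for \MT\ for every fixed $\lambda<1/4$, and for every fixed $\lambda<1$ if the windows are laminar. The explicit ratios there tend to $1/8$ and $1/2$, respectively, as $\lambda\to0$. With no slackness assumption the ratio is $\Omega(1/\log n)$. For \MM\ with $d$ resources and $\lambda<1/4$, the same paper gives an $O(\log d)$-approximation when the windows are long, and an $O(\log d\log^*T)$-approximation otherwise, where $T$ is the time horizon.

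When all sizes equal $1$, \MT\ is classical preemptive throughput maximization. On one machine it has a pseudo-polynomial algorithm~\cite{Lawler} and an FPTAS~\cite{PW}. On several machines, constant ratios follow by eliminating migration~\cite{KP}. Megow and Zondervan~\cite{MZ} recently obtained the ratio $1/(2.542+\eps)$ in this way; see~\cite{KaKo} for a current account.

Ad placement is \MT\ with one host and a common window. Freund and Naor~\cite{FN} gave a $(1/3-\eps)$-approximation for it, and da Silva, Pedrosa and Schouery~\cite{SPS} studied versions with release times and due dates. For the non-preemptive problem, see~\cite{CCKR,AGHTW}.

\subsection{Contributions and Techniques}

We give (in Section~\ref{sec:max}) a randomized polynomial-time algorithm for \MT\ with expected ratio $1-O(1/\sqrt m)$. It applies to arbitrary windows, lengths and sizes, and it always returns a feasible schedule. We then show (in Section~\ref{sec:hard}) that a loss of $\Omega(1/\sqrt m)$ is unavoidable for every fixed $m$, unless $\mathrm{P}=\mathrm{NP}$. We do not optimize constants, and the algorithmic guarantee is informative only when $m$ exceeds an absolute constant.

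The algorithm rounds a configuration LP. Independent sampling overloads some slots, and a long job may meet many of them. Our main structural step uses $O(\sqrt m)$ spare hosts to bring any fractional schedule into a threshold form. Slots and jobs receive levels. A job is \emph{pinned} to the slots of its window below its own level, and in its other slots it receives surplus processing. The surplus absorbs the overloads in the latter slots. The pinned slots form bottomless rectangles, so the jobs can be ordered with few conflicts looking backwards. The use of such an order follows geometric sampling arguments~\cite{Var,EHR}; see also~\cite{CCKR}. A union bound would lose a factor $\sqrt{\log m}$. We avoid this by rounding in two phases.

The lower bound encodes a Boolean variable by a binary tree of jobs. If the variable is given a fractional value, then the load at a random leaf deviates like a random walk of $m$ steps. Related random-walk arguments appear in the hardness of discrepancy~\cite{CNN} and in online interval discrepancy~\cite{JKS}. Variables are joined to constraints by jobs with nested windows. As in reductions for interval restrictions~\cite{MJ}, slightly different sizes keep these jobs in place. Only a constant number of nested families can be handled, so we need a gap problem with a suitable layout. We derive one from standard PCP components and the monotone expanders of Bourgain and Yehudayoff~\cite{BY,DW}.

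For \MM\ with one resource, a short argument (in Section~\ref{sec:min}) gives $\OPT+O(\log\OPT)$ hosts with no assumption on the windows. This matches the bound of Hoberg and Rothvoss~\cite{HR} for bin packing.

\section{Preliminaries}

Numbers are given in binary, and we may assume that the weights are integers and that $m\le n$. We cut the time line before each release time and after each due date. This gives $O(n)$ \emph{segments}, and segment $t$ has $L_t$ slots. A schedule is written as a list of runs of identical slots.

We order the jobs by non-increasing size. A \emph{prefix} of a set of jobs is an initial part of it in this order. For a vector $x$ we write $x(A)=\sum_{j\in A}x_j$.

A \emph{profile} of job $j$ is a vector with entries $z_{jt}\in[0,1]$ that vanishes outside $\chi_j$ and satisfies $\sum_tL_tz_{jt}\ge p_j$. A \emph{timetable} for a set of jobs gives each job $p_j$ distinct slots of its window, without choosing hosts. The next lemma combines ideas of Shmoys and Tardos~\cite{ST} and McNaughton~\cite{McN}.

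\begin{lemma}\label{lem:table}
Given profiles for a set $S$ of jobs, we can find in polynomial time a timetable for $S$ with the following property. For each prefix $P$ of $S$, at most $\lceil\sum_{j\in P}z_{jt}\rceil$ jobs of $P$ run in any slot of segment $t$.
\end{lemma}
\begin{proof}
Build a network in which job $j$ has supply $p_j$ and an arc of capacity $L_t$ to a node $(j,t)$, for every segment $t$ of its window. For each $t$, join the nodes $(j,t)$, $j\in S$, in the size order by a path that ends at the sink. The arc leaving $(j,t)$ has capacity $L_t\lceil\sum_{i\le j}z_{it}\rceil$. The profiles, scaled down if necessary, give a feasible flow, so there is an integral one.

In each segment, lay out the resulting amounts cyclically over the $L_t$ slots, in the size order. No job receives a slot twice, and the units of each prefix are spread as evenly as possible. Each segment splits into $O(n)$ runs.
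\end{proof}

\paragraph{Fractional packing.}
A \emph{configuration} is a multiset of jobs of total size at most $1$. For $x\ge0$, let $B(x)$ be the least total weight of a fractional family of configurations that covers each job $j$ at least $x_j$ times. By duality, $B(x)$ is the maximum of $u\cdot x$ over the \emph{dual vectors} $u\ge0$, namely, those that give each configuration a value of at most $1$. Thus $B$ is convex and homogeneous, and $B(x)\ge\sum_js_jx_j$. We use two polynomial-time procedures of Karmarkar and Karp~\cite{KK}.
\begin{itemize}
\item[(B1)] Given $x\in[0,1]^J$, find a dual vector $u$ with $u\cdot x\ge B(x)-1$. We may take the entries of $u$ to be multiples of $1/(2n)$.
\item[(B2)] Given $A\subseteq J$, pack $A$ into $B(\mathbf 1_A)+O(\log^2(B(\mathbf 1_A)+2))$ hosts.
\end{itemize}
For $i\ge0$, let $J_i=\{j:2^{-i-1}<s_j\le2^{-i}\}$ be the $i$th \emph{size class}.

\begin{lemma}\label{lem:dom}
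Let $\Delta_i\ge0$. If $x'(P)\le x(P)+\Delta_i$ for every $i$ and every prefix $P$ of $J_i$, then $B(x')\le B(x)+\sum_i2^{-i}\Delta_i$.
\end{lemma}
\begin{proof}
Let $u$ be an optimal dual vector for $x'$. Replacing each $u_j$ by $\max\{u_l:s_l\le s_j\}$ gives another dual vector, so we may assume that $u$ is non-increasing in the size order. We have $u_j\le2^{-i}$ on $J_i$, since $2^i$ copies of $j$ form a configuration. Summation by parts in each class gives $u\cdot(x'-x)\le\sum_i2^{-i}\Delta_i$.
\end{proof}

\paragraph{Maximal inequalities.}
Let $X_1,X_2,\dots$ be independent with values in $[0,1]$, and let $V\ge\sum_i\E X_i$. For $\eta\in(0,1)$ and $A>0$,
\begin{align}
\Pr\Big[\exists l:\ \sum_{i\le l}\big((1-\eta)X_i-\E X_i\big)\ge A\Big]&\le e^{-\eta A},\label{eq:up}\\
\Pr\Big[\exists l:\ \sum_{i\le l}(\E X_i-X_i)\ge A\Big]&\le e^{-A^2/(2V)}.\label{eq:low}
\end{align}
Both follow from the maximal inequality for nonnegative supermartingales. For (\ref{eq:up}) use $\E e^{\eta(1-\eta)X}\le e^{\eta\E X}$. For (\ref{eq:low}) use $\E e^{-\theta X}\le e^{(-\theta+\theta^2/2)\E X}$ with $\theta=A/V$.

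We also use Cairoli's multiparameter form of Doob's inequality~\cite{Cai}. If $Y_v$, $v\in[n]^5$, are independent and have mean zero, then
\begin{equation}\label{eq:cairoli}
\E\max_{u\in[n]^5}\Big|\sum_{v\le u}Y_v\Big|^8\le(8/7)^{40}\,\E\Big|\sum_vY_v\Big|^8 .
\end{equation}

\section{Throughput Maximization}\label{sec:max}

Our algorithm solves a linear program, rounds each size class separately, and then packs the jobs slot by slot.

\subsection{Configuration LP}

Let $y_j$ indicate that job $j$ is completed. Let $x_{jt}$ be the fraction of segment $t$ in which $j$ runs, with $x_{jt}=0$ outside $\chi_j$. Write $x_t=(x_{jt})_{j\in J}$.
\[
\begin{array}{llll}
\text{\bf LP:}&\text{Maximize}&\sum_jw_jy_j\\
&\text{Subject to:}&\sum_tL_tx_{jt}=p_jy_j&\forall j\\
&&0\le x_{jt}\le y_j\le1&\forall j,t\\
&&B(x_t)\le m&\forall t
\end{array}
\]
By the convexity of $B$, every schedule gives a feasible solution.

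\begin{lemma}\label{lem:lp}
We can find in polynomial time a pair $(x,y)$ of value at least $\OPT$ that satisfies the LP, with the last constraint relaxed to $B(x_t)\le m+1$.
\end{lemma}
\begin{proof}
Add the constraint $\sum_jw_jy_j\ge W$ and run the ellipsoid method~\cite{GLS}. At a point that satisfies the explicit constraints, apply (B1) to each $x_t$. If $u\cdot x_t>m$ for some $t$, we have a separating inequality. Otherwise $B(x_t)\le m+1$ for all $t$, and we accept the point. For $W\le\OPT$ the method cannot report infeasibility. Binary search over the integer $W$ completes the proof.
\end{proof}

The core of the algorithm is the following rounding theorem. It depends on the sizes only through their order.

\begin{theorem}\label{thm:round}
There is an absolute constant $C$ with the following property. Suppose that a set of jobs has values $y_j\in(0,1]$ and profiles $z$ such that $\sum_jy_jz_{jt}\le\mu$ for all $t$, where $\mu\ge1$. Then we can sample in polynomial time a subset $S$, together with profiles $z^*$ for its jobs, such that
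\[
\Pr[j\in S]\ge(1-C/\sqrt\mu)\,y_j\quad\text{for every }j,
\]
and, with probability one,
\[
\sum_{j\in S\cap P}z^*_{jt}\le\sum_{j\in P}y_jz_{jt}+C\sqrt\mu\quad\text{for every segment $t$ and prefix }P.
\]
\end{theorem}

We prove the theorem in Sections~\ref{sec:pin} and~\ref{sec:round}. By increasing $\mu$ and $C$, we may assume that $\mu\ge256$ is a power of $256$.

\subsection{Pinning the Jobs}\label{sec:pin}

Given levels $\alpha_j$ for the jobs and $\beta_t$ for the segments, we say that a segment $t$ of $\chi_j$ is \emph{pinned} for $j$ if $\beta_t<\alpha_j$, and \emph{free} for $j$ otherwise.

\begin{lemma}\label{lem:pin}
We can find in polynomial time levels $\alpha_j,\beta_t$ and profiles $\hat z\ge z$ such that:
\begin{enumerate}
\item[(i)] $\sum_jy_j(\hat z_{jt}-z_{jt})\le2\sqrt\mu$ for every $t$;
\item[(ii)] $\hat z_{jt}=1$ whenever $t$ is pinned for $j$;
\item[(iii)] $\sum_tL_t\hat z_{jt}\ge p_j+F_j/(2\sqrt\mu)$, where $F_j=\sum_{t\text{ free for }j}L_t\hat z_{jt}$.
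\end{enumerate}
\end{lemma}
\begin{proof}
We work in rounds $h=1,2,\dots$, with sets $A_h$ of jobs and $T_h$ of segments. Initially these contain all jobs and all segments. If $T_h=\emptyset$, set $\alpha_j=h$ for $j\in A_h$ and stop. Otherwise, consider the network with the following arcs:
\begin{itemize}
\item from the source to $j\in A_h$, of capacity $\mu^{-1/2}y_j\sum_{t\in T_h}L_tz_{jt}$;
\item from $j$ to each $t\in T_h$ in its window, of capacity $y_jL_t(1-z_{jt})$;
\item from $t\in T_h$ to the sink, of capacity $2\sqrt\mu\,L_t$.
\end{itemize}
Compute a maximum flow $f$ and a minimum cut. Let $A_{h+1}$ and $T_{h+1}$ be the jobs and segments on the source side. The source arcs have total capacity at most $\sqrt\mu\sum_{t\in T_h}L_t$, which is less than that of the sink arcs. Hence $T_{h+1}\ne T_h$, and there are $O(n)$ rounds.

Give level $h$ to the jobs in $A_h\setminus A_{h+1}$ and to the segments in $T_h\setminus T_{h+1}$. For each such segment $t$, set $\hat z_{jt}=z_{jt}+f_{jt}/(y_jL_t)$ for $j\in A_h$, and $\hat z_{jt}=z_{jt}$ for all other jobs.

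Property (i) follows from the sink capacities. If $\beta_t=h<\alpha_j$, then the arc $(j,t)$ crosses the cut of round $h$ and is saturated. This gives (ii).

For (iii), let $\alpha_j=h$. The free segments of $j$ are those of $T_h$ in its window. If $T_h=\emptyset$, there is nothing to prove. Otherwise, the source arc of $j$ is saturated in round $h$. No flow goes from $j$ to $T_{h+1}$, since it would cross the cut backwards. Thus, the processing of $j$ in its free segments grows by a factor of exactly $1+\mu^{-1/2}\le2$, and (iii) follows.
\end{proof}

Let $K_t$ be the set of jobs for which $t$ is pinned. By (i) and (ii), $y(K_t)\le3\mu$.

Order the segments by level, breaking ties by time. Let $a(j)$ be the lowest segment of $\chi_j$ in this order. Let $\prec$ order the jobs by $a(j)$, breaking ties arbitrarily, and define
\[
N_j=\{i\prec j:\ i,j\in K_t\text{ for some }t\}.
\]

\begin{lemma}\label{lem:three}
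Each $N_j$ is contained in a union of at most three sets $K_t$. In particular, $y(N_j)\le9\mu$.
\end{lemma}
\begin{proof}
Let $a=a(j)$. Let $a^-$ and $a^+$ be the nearest segments to the left and to the right of $a$ that are lower than $a$, if they exist. The window $\chi_j$ lies strictly between them, and $a$ is the lowest segment there.

Suppose that $i\prec j$ and $i,j\in K_t$. Then $a(i)$ either equals $a$ or does not lie strictly between $a^-$ and $a^+$. The window $\chi_i$ contains both $t$ and $a(i)$, so it contains some $t'\in\{a^-,a,a^+\}$. Since $\beta_{t'}\le\beta_a\le\beta_t<\alpha_i$, we have $i\in K_{t'}$.
\end{proof}

Consider five linear orders of the jobs: the size order, increasing $r_j$, decreasing $d_j$, decreasing $\alpha_j$, and the reverse of $\prec$. A \emph{box} in a set $N$ is the intersection of $N$ with one initial part of each order. There are at most $(|N|+1)^5$ boxes in $N$. If $j\in K_t$ and $P$ is a prefix, then the sets
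\begin{equation}\label{eq:boxes}
\{i\in K_t\cap P:\ i\prec j\}\quad\text{and}\quad\{i\in K_t\cap P:\ j'\prec i\prec j\}
\end{equation}
are boxes in $N_j$, for any job $j'$.

\subsection{Rounding the Fractional Solution}\label{sec:round}

Phase 1 samples the jobs and repairs the overloads by giving up a small fraction of each sampled job. Phase 2 rounds the resulting solution, which is almost integral.

\paragraph{Phase 1:}
Let $\xi_j\in\{0,1\}$ be independent, with $\E\xi_j=y_j$. For $k\in\{1,4,16,\dots,\mu^{1/4}\}$, call job $j$ \emph{$k$-safe} if
\[
(1-k/\sqrt\mu)\,\xi(Q)\le y(Q)+\sqrt{\mu/k}\quad\text{for every box $Q$ in }N_j .
\]
This event is independent of $\xi_j$. Let $\kappa_j$ be the least $k$ for which $j$ is $k$-safe, or $\infty$ if there is none.

\begin{lemma}\label{lem:safe}
The probability that $j$ is not $k$-safe is $O(k^{-2})$.
\end{lemma}
\begin{proof}
Put $\eta=k/\sqrt\mu$, $A=\sqrt{\mu/k}$ and $M=\mu/k^2\ge1$. In each of the five orders, cut $N_j$ into $O(k^2)$ consecutive groups of $y$-mass at most $2M$. A \emph{grid box} is a box whose five initial parts consist of whole groups. Shorten the five initial parts of an arbitrary box to group boundaries, one at a time. This expresses the box as a disjoint union of one grid box and at most five boxes, each within a single group.

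There are $O(k^{10})$ grid boxes. By (\ref{eq:up}), the probability that one of them has $(1-\eta)\xi(Q)-y(Q)>A/2$ is $O(k^{10})e^{-\sqrt k/2}=O(k^{-2})$.

For a group $G$ we have $\E|\xi(G)-y(G)|^8=O(M^4)$. Index the jobs by their five ranks and apply (\ref{eq:cairoli}) and Markov's inequality. The probability that some box in $G$ has $\xi(Q)-y(Q)>A/10$ is $O(M^4/A^8)=O(k^{-4})$. A union bound over the $O(k^2)$ groups gives $O(k^{-2})$.

If none of these events occurs, then $j$ is $k$-safe.
\end{proof}

We now turn to the free segments. Let $\theta_t$ be the least $\theta\in[0,1]$ such that
\begin{equation}\label{eq:theta}
(1-\theta)\sum_{j\in P\setminus K_t}\xi_j\hat z_{jt}\le\sum_{j\in P\setminus K_t}y_j\hat z_{jt}+\sqrt\mu+1\quad\text{for every prefix }P.
\end{equation}
Define
\[
\Theta_j=\frac1{F_j}\sum_{t\text{ free for }j}L_t\hat z_{jt}\theta_t^2,\qquad
\eta_j=\max\{\kappa_j/\sqrt\mu,\ 2\sqrt\mu\,\Theta_j\},
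\]
where $\Theta_j=0$ if $F_j=0$. Let $R=\{j:\xi_j=1,\ \eta_j\le\mu^{-1/4}\}$. For $j\in R$, put $y'_j=1-\eta_j\ge1/2$ and
\[
z'_{jt}=\hat z_{jt}\cdot\min\Big\{1,\frac{1-\theta_t}{1-\eta_j}\Big\}\quad\text{if $t$ is free for $j$},\qquad z'_{jt}=\hat z_{jt}\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:phase1}
Set $y'_j=0$ for $j\notin R$. The following properties hold.
\begin{enumerate}
\item[(a)] $\E y'_j\ge(1-O(\mu^{-1/2}))\,y_j$ for every $j$.
\item[(b)] $\sum_tL_tz'_{jt}\ge p_j+F_j/(4\sqrt\mu)$ for every $j\in R$.
\item[(c)] $\sum_{j\in R\cap P}y'_jz'_{jt}\le\sum_{j\in P}y_jz_{jt}+8\sqrt\mu$ for every segment $t$ and prefix $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Condition on $\xi_j=1$. By Lemma~\ref{lem:safe}, $\Pr[\kappa_j=\infty]=O(\mu^{-1/2})$, and the finite values of $\kappa_j$ contribute $O(1)$ to its expectation.

Job $j$ contributes at most $1$ to the left side of (\ref{eq:theta}). Applying (\ref{eq:up}) to the other jobs gives $\Pr[\theta_t>\theta]\le e^{-\theta\sqrt\mu}$. Hence $\E\theta_t^4\le24/\mu^2$, and by convexity $\E(2\sqrt\mu\,\Theta_j)^2\le96/\mu$. Thus $2\sqrt\mu\,\Theta_j$ has mean $O(\mu^{-1/2})$, and it exceeds $\mu^{-1/4}$ with probability $O(\mu^{-1/2})$. Together these bounds give (a).

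(b) We use $\theta_t-\eta_j\le\theta_t^2/(4\eta_j)$ and $1-\eta_j\ge1/2$ to obtain
\[
\sum_tL_t(\hat z_{jt}-z'_{jt})=\sum_{t\text{ free for }j}L_t\hat z_{jt}\frac{\max\{\theta_t-\eta_j,0\}}{1-\eta_j}
\le\frac{F_j\Theta_j}{2\eta_j}\le\frac{F_j}{4\sqrt\mu}.
\]
Now apply Lemma~\ref{lem:pin}(iii).

(c) For $j\in R\setminus K_t$ we have $y'_jz'_{jt}\le(1-\theta_t)\hat z_{jt}$. By (\ref{eq:theta}), these jobs contribute at most $\sum_{j\in P\setminus K_t}y_j\hat z_{jt}+2\sqrt\mu$.

List the jobs of $R\cap K_t\cap P$ in the order $\prec$. Let $k$ be the least value of $\kappa$ in the list, and let $j$ be the last job that attains it. Every job in the list has $y'_i\le1-k/\sqrt\mu$. Let $Q$ be the first box in (\ref{eq:boxes}). Since $j$ is $k$-safe, the jobs up to and including $j$ contribute at most
\[
(1-k/\sqrt\mu)\,\xi(Q)+1\le y(Q)+2\sqrt{\mu/k}.
\]
Delete these jobs from the list and repeat, now using the second box in (\ref{eq:boxes}), with $j'$ the last job deleted. The boxes used are disjoint, and the values of $k$ strictly increase. Hence the list contributes at most $y(K_t\cap P)+4\sqrt\mu$. Lemma~\ref{lem:pin}(i) and (ii) now give (c).
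\end{proof}

\paragraph{Phase 2:}
Fix the outcome of Phase 1. For $j\in R$, let $\xi'_j\in\{0,1\}$ be independent, with $\E\xi'_j=y'_j$; let $\xi'_j=0$ for $j\notin R$. Call segment $t$ \emph{overloaded} if
\[
\sum_{j\in(R\cap P)\setminus K_t}(\xi'_j-y'_j)z'_{jt}>\sqrt\mu+1\quad\text{for some prefix }P.
\]
Set $z^*_{jt}=0$ if $t$ is overloaded and free for $j$, and $z^*_{jt}=z'_{jt}$ otherwise. Let $S$ consist of the jobs $j$ with $\xi'_j=1$ that pass two checks:
\begin{enumerate}
\item $\sum_tL_tz^*_{jt}\ge p_j$;
\item $\xi'(Q)\le y'(Q)+\sqrt\mu$ for every box $Q$ in $N_j\cap R$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
All steps take polynomial time, and the first check ensures that $z^*$ gives a profile to each job of $S$.

Fix $t$ and $P$. Whether or not $t$ is overloaded, the jobs of $(S\cap P)\setminus K_t$ contribute at most $\sum_{j\in(R\cap P)\setminus K_t}y'_jz'_{jt}+\sqrt\mu+1$. If $S\cap K_t\cap P$ is nonempty, apply the second check to its $\prec$-last job. By (\ref{eq:boxes}), this gives $|S\cap K_t\cap P|\le y'(K_t\cap P)+\sqrt\mu+1$. Together with Lemma~\ref{lem:phase1}(c), we obtain the load bound with additive term $12\sqrt\mu$.

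It remains to bound the probability that a job fails a check. By Lemma~\ref{lem:phase1}(c) and $y'_j\ge1/2$, we have $\sum_{j\in R}z'_{jt}\le18\mu$ for all $t$. In particular $|R\cap K_t|\le18\mu$, so $|N_j\cap R|\le54\mu$ by Lemma~\ref{lem:three}.

Condition on $\xi'_j=1$, and recall that $1-y'_i\le\mu^{-1/4}$ for $i\in R$. Apply (\ref{eq:low}), with $V=54\mu^{3/4}$ and $A=\sqrt\mu$, to the variables $(1-\xi'_i)z'_{it}$ for $i\ne j$. It shows that a given segment is overloaded with probability at most $\eps=\exp(-\mu^{1/4}/108)$. Applied to the variables $1-\xi'_i$, it shows that a given box violates the second check with probability at most $\eps$.

Thus, job $j$ loses at most $\eps F_j$ units of processing in expectation. By Lemma~\ref{lem:phase1}(b) and Markov's inequality, it fails the first check with probability at most $4\sqrt\mu\,\eps$. It fails the second check with probability at most $(54\mu+1)^5\eps$. Both quantities are $O(\mu^{-1/2})$, and Lemma~\ref{lem:phase1}(a) completes the proof.
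\end{proof}

\subsection{The Algorithm}

Let $C_0$ be a sufficiently large absolute constant. If $m\le C_0^2$, return the empty schedule. Otherwise, proceed as follows.
\begin{enumerate}
\item Compute $(x,y)$ by Lemma~\ref{lem:lp}. Discard the jobs with $y_j=0$, and set $z_{jt}=x_{jt}/y_j$.
\item For each nonempty class $J_i$, apply Theorem~\ref{thm:round} to the values $(1-C_0/\sqrt m)y_j$ and the profiles $z$, with $\mu_i=2^{i+1}(m+1)$.
\item For each class, turn the resulting profiles into a timetable by Lemma~\ref{lem:table}.
\item Superimpose these timetables, and pack the jobs of each slot by (B2).
\end{enumerate}

\begin{theorem}\label{thm:alg}
There is a randomized polynomial-time algorithm for \MT\ that always returns a feasible schedule on $m$ hosts, of expected weight at least $(1-O(1/\sqrt m))\,\OPT$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:round} applies in Step 2, since $\sum_{j\in J_i}x_{jt}\le2^{i+1}B(x_t)\le\mu_i$. Each job is selected with probability at least $(1-O(1/\sqrt m))y_j$, which gives the bound on the weight.

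Let $A$ be the set of jobs that run in some slot of segment $t$. By Theorem~\ref{thm:round} and Lemmas~\ref{lem:table} and~\ref{lem:dom},
\[
B(\mathbf 1_A)\le\Big(1-\frac{C_0}{\sqrt m}\Big)(m+1)+\sum_{i\ge0}2^{-i}\big(C\sqrt{\mu_i}+1\big)\le m-C_0\sqrt m+O(\sqrt m).
\]
The last implicit constant does not depend on $C_0$. Hence, for large $C_0$, (B2) uses at most $m$ hosts. There are polynomially many runs of identical slots, so Step 4 takes polynomial time.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

In this section we show that the loss in Theorem~\ref{thm:alg} has the optimal order of magnitude.

Consider a constraint system with Boolean variables $1,\dots,n$ and constraints $1,\dots,n'$. (In this section $n$ counts variables.) Each argument position of a constraint is an \emph{incidence} between a variable and that constraint. The system is \emph{$k$-monotone} if its incidences are colored with $k$ colors so that each color is an increasing matching. That is, two incidences $(v,a)$ and $(v',a')$ of the same color have either $v<v'$ and $a<a'$, or $v>v'$ and $a>a'$. Every constraint has at least one argument, so $n'\le kn$.

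\begin{lemma}\label{lem:pcp}
There are constants $k$ and $\gamma>0$ for which it is NP-hard to distinguish satisfiable $k$-monotone systems from those in which every assignment violates at least $\gamma n$ constraints.
\end{lemma}

We prove the lemma in Section~\ref{sec:pcp}. Until then, implicit constants may depend on $k$ and $\gamma$, but not on $m$.

\subsection{The Construction}

Fix $m$ and a $k$-monotone system. Take a complete binary tree of depth $m$, with leaves $\omega=1,\dots,\Lambda$ from left to right, where $\Lambda=2^m$. Let $\ell=\ell(\omega)$ be the number of left turns on the path to $\omega$. Put $M=m2^{\Lambda}$.

\paragraph{Slots and prices.}
Each slot $t$ has a \emph{price} $\pi_t$, which we use to define the weights. For each pair $(v,\omega)$ of a variable and a leaf, in lexicographic order, create three consecutive blocks of slots:
\begin{itemize}
\item block $X$, with $M/2^\omega$ slots of price $2^\omega$;
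\item block $Y$, with $M$ slots of price $1$;
\item block $Z$, with $M\ell/m$ slots of price $1$.
\end{itemize}
After all of these, create a \emph{constraint slot} $(a,\omega,i)$ of price $1$ for each constraint $a$, leaf $\omega$ and $i\in[M]$. These slots appear in \emph{reverse} lexicographic order.

For each incidence $(v,a)$, each $\omega$ and each $i$, a \emph{link} joins the $i$th slot of the block $Y$ of $(v,\omega)$ to the slot $(a,\omega,i)$. The link has the color of the incidence. By monotonicity, the links of one color span strictly nested intervals with distinct endpoints.

\paragraph{Kinds and patterns.}
There are $K=k+3$ \emph{kinds} of ordinary jobs: the $k$ colors, \emph{tree}, \emph{echo} and \emph{filler}. Kind $c\in[K]$ has nominal size
\[
\sigma_c=\nu\big((K+1)^{K+1}+(K+1)^c\big),
\]
where the constant $\nu$ is chosen so that $\sum_c\sigma_c=1/4$. Suppose that a multiset of kinds has the same total nominal size as a set $R$ of kinds. Then it has at most $|R|\le K$ members, and comparing digits in base $K+1$ shows that it equals $R$.

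Each slot has a list of \emph{patterns}, which are sets of kinds.
\begin{itemize}
\item In a block $X$, the patterns are $\{\text{tree}\}$ and $\{\text{echo}\}$.
\item In a block $Y$ of variable $v$, let $R_1$ consist of tree and the colors incident to $v$, and let $R_2=\{\text{echo},\text{filler}\}$. The patterns are $\emptyset$, $R_1$, $R_2$ and $R_1\cup R_2$.
\item In a block $Z$, the patterns are $\emptyset$ and $\{\text{tree},\text{filler}\}$.
\item In a constraint slot, each satisfying tuple of the constraint gives a pattern. It consists of the colors of the true positions.
\end{itemize}

\paragraph{Jobs.}
Every job has a \emph{value}. An ordinary job of kind $c$ has value $\sigma_c/2$. It has size $\sigma_c$ unless it is a connector.
\begin{itemize}
\item \emph{Tree jobs.} There is one for each variable $v$ and each internal node of the tree. Its window consists of the blocks of $(v,\omega)$ for the leaves $\omega$ below the node. Its \emph{home} is this window, except for the blocks $X$ of the leaves below the right child. Its length is the number of home slots, and its weight is its value times the total price of its home.
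\item \emph{Echo jobs.} There are $m$ for each $(v,\omega)$, with window $X\cup Y$ and length $|X\cup Y|$. The weight of each is $2M$ times its value.
\item \emph{Fillers.} There are $mM$ for each $(v,\omega)$, with window $Y\cup Z$ and length $1$. The weight of each is its value plus $1$.
\item \emph{Connectors.} There are $m$ for each link. Their kind is the color $c$ of the link, their window is the interval spanned by the link, their length is $2$, and their weight is $\sigma_c$. They have a common size in $[\sigma_c,\sigma_c+\nu/K)$. Among the links of color $c$, this size strictly increases with the length of the link.
\item \emph{Anchors.} There are $m$ for each slot $t$ and each pattern $R$ of $t$, with window $\{t\}$ and length $1$. Their size is $1-\sum_{c\in R}s(c,t)$. Here $s(c,t)$ is the connector size of the link of color $c$ that ends at $t$ if $c$ is a color, and $s(c,t)=\sigma_c$ otherwise. Their value is $1-\sigma(R)/2$, and their weight is $\pi_t$ times their value.
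\end{itemize}
For fixed $m$, the numbers of slots and jobs are $O_m(n)$. Define
\[
U=m\sum_t\pi_t+n\Lambda mM=\Theta(mn\Lambda M).
\]
The second term is the number of fillers. The total weight of all jobs is $O(U)$.

\subsection{Analysis}

Call a host \emph{perfect} in slot $t$ if it holds an anchor, one job of each kind in the pattern of that anchor, and nothing else, and if its connectors belong to links that end at $t$.

\begin{lemma}\label{lem:host}
The jobs on a perfect host have total value $1$. The jobs on any other host have total value at most $1-\nu/2$.
\end{lemma}
\begin{proof}
Anchors have size more than $1/2$, so a host holds at most one. With no anchor, the total value is at most $1/2$.

Suppose that the host holds an anchor of pattern $R$. The other jobs have total size less than $\sigma(R)+\nu$. Nominal sizes are multiples of $\nu$, so their total nominal size is either $\sigma(R)$ or at most $\sigma(R)-\nu$. In the latter case the total value is at most $1-\nu/2$.

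In the former case the total value is $1$, and the kinds are exactly those of $R$. For a color $c\in R$, the link that ends at $t$ is the shortest link of color $c$ containing $t$. Thus, each job of kind $c\in R$ on the host has size at least $s(c,t)$. The capacity forces equality for every kind, so the host is perfect.
\end{proof}

\begin{lemma}\label{lem:yes}
If the system is satisfiable, then there is a schedule of weight $U$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. For a false variable, select all of its echo jobs and none of its tree jobs or connectors. Run the fillers of each leaf in $Y$, one with each echo job in each slot. This uses all $mM$ fillers of the leaf.

For a true variable, run all of its tree jobs at home, and run all of its connectors at the two ends of their links. At leaf $\omega$, there are then $\ell$ tree jobs in each slot of $X$, and $m$ in each slot of $Y$ and $Z$. Select $m-\ell$ echo jobs. Run a filler with each echo job in $Y$ and with each tree job in $Z$. This uses $M(m-\ell)+(M\ell/m)m=mM$ fillers.

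In every slot, the selected jobs can be distributed over the $m$ hosts according to the patterns. After adding anchors, all hosts are perfect. The weight of each selected job is its value times the price of its slots, plus $1$ for a filler. The total is $U$.
\end{proof}

Now consider an arbitrary schedule, of weight $U-D$. We may assume that it runs only completed jobs, each for exactly its length. For a pair $(v,\omega)$, let $S$ be the number of completed tree jobs of $v$ at the $m$ ancestors of $\omega$. Let $S_L$ count those among them at whose node the path to $\omega$ turns left.

\begin{lemma}\label{lem:no}
We have $D\ge0$ and
\begin{equation}\label{eq:dev}
\sum_{v,\omega}|S_L-\ell S/m|=O(D/M).
\end{equation}
If every assignment violates at least $\gamma n$ constraints, then also
\begin{equation}\label{eq:frac}
\sum_{v,\omega}\min\{S,m-S\}\ge(\gamma/k)\,mn\Lambda-O(D/M).
\end{equation}
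\end{lemma}
\begin{proof}
Let $e_t$ be the number of imperfect hosts in slot $t$, plus the number of completed tree jobs that either miss $t$ although it is a home slot, or use $t$ although it is not. Let $f$ be the number of unscheduled fillers.

Suppose that a tree job misses a set $A$ of home slots and uses a set $A'$ of other slots. Then $|A|=|A'|$, and every slot of $A'$ is at least twice as expensive as every slot of $A$. Hence
\[
\pi(A')-\pi(A)\ge\big(\pi(A)+\pi(A')\big)/3 .
\]
The weight of this job is its value times the price of the slots it uses, minus its value times $\pi(A')-\pi(A)$. The weight of any other job is at most its value times the price of its slots, plus $1$ for a filler. With Lemma~\ref{lem:host}, this gives $D\ge0$ and
\begin{equation}\label{eq:err}
f+\sum_t\pi_te_t=O(D).
\end{equation}
Note also that a host holds $O(1)$ jobs.

Fix $(v,\omega)$, and let $E$ be the number of its completed echo jobs. They run in all slots of $X\cup Y$. The patterns imply the following:
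\begin{itemize}
\item $|S_L+E-m|=O(e_t)$ for each $t\in X$;
\item $E\pm O(e_t)$ fillers run in each $t\in Y$;
\item $S\pm O(e_t)$ fillers run in each $t\in Z$.
\end{itemize}
Let $\rho$ be the number of unscheduled fillers of $(v,\omega)$ plus the sum of $\pi_te_t$ over its three blocks. Since $\pi(X)=M$, the first relation gives $M|S_L+E-m|=O(\rho)$. The other two give $|ME+M\ell S/m-mM|=O(\rho)$. Hence $M|S_L-\ell S/m|=O(\rho)$. Summing and using (\ref{eq:err}) proves (\ref{eq:dev}).

Next, consider a link from a slot $t$ of $(v,\omega)$ to a constraint slot $t'$. Let $u$ and $u'$ be the numbers of perfect hosts that hold its connectors at $t$ and at $t'$. The patterns of $Y$ give $|u-S|=O(e_t)$. A completed connector that uses only perfect hosts must run at both $t$ and $t'$. Thus $|u-u'|$ is at most the number of connectors of the link that use an imperfect host. By (\ref{eq:err}), the sum of $|u'-S|$ over all links is $O(D)$.

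For each $\omega$, set variable $v$ to true if and only if $S\ge m/2$ at $(v,\omega)$. Let $a$ be a constraint that this assignment violates, and let $t'=(a,\omega,i)$. The pattern of each perfect host at $t'$ disagrees with the assignment in some position. At most $\min\{S,m-S\}+|u'-S|$ perfect hosts disagree in a given position. Therefore,
\[
m\le e_{t'}+\sum_{\text{links ending at }t'}\big(\min\{S,m-S\}+|u'-S|\big).
\]
Sum this over all $\omega$, all $i$, and the at least $\gamma n$ constraints violated for $\omega$. Each pair $(v,\omega)$ has at most $kM$ links, so (\ref{eq:frac}) follows.
\end{proof}

The next lemma shows that the left side of (\ref{eq:dev}) is large whenever that of (\ref{eq:frac}) is.

\begin{lemma}\label{lem:walk}
For every $\rho\in(0,1/2]$ there are $c_1>0$ and $m_0$ such that the following holds for $m\ge m_0$. Let $\eps_1,\dots,\eps_m$ be independent uniform signs, independent of a random variable $v$. Let $x_i\in\{0,1\}$ be a function of $v,\eps_1,\dots,\eps_{i-1}$, and put $\lambda=\frac1m\sum_ix_i$. If $\E\min\{\lambda,1-\lambda\}\ge\rho$, then
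\[
\E\Big|\sum_i\eps_i(x_i-\lambda)\Big|\ge c_1\sqrt m .
\]
\end{lemma}
\begin{proof}
Put $\delta=\rho^6/10^4$, $r=\lfloor\delta m\rfloor$ and $\lambda'=\frac1m\sum_{i\le m-r}x_i$. Then $|\lambda-\lambda'|\le\delta$. Hence $A=\sum_i\eps_i(x_i-\lambda')$ differs from the sum in the lemma by at most $\delta\,\E|\sum_i\eps_i|\le\delta\sqrt m$ in expected absolute value.

Let $A'$ be the sum of the last $r$ terms of $A$. Then $A-A'$ is the conditional expectation of $A$ given $v,\eps_1,\dots,\eps_{m-r}$, so $\E|A'|\le2\E|A|$. The terms of $A'$ are symmetric martingale differences, with absolute values between $\min\{\lambda',1-\lambda'\}$ and $1$. Thus $\E A'^2\ge r\rho^2/4$ and $\E A'^4\le3r^2$. By H\"older's inequality,
\[
\E|A'|\ge(\E A'^2)^{3/2}/(\E A'^4)^{1/2}\ge\rho^3\sqrt r/14 .
\]
The expectation in the lemma is therefore at least $\rho^3\sqrt r/28-\delta\sqrt m$. For large $m$ this is at least $\delta\sqrt m$.
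\end{proof}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that, for every fixed $m\ge1$, it is NP-hard to approximate \MT\ on $m$ hosts within a ratio of $1-c/\sqrt m$. This holds even when the time horizon is polynomially bounded.
\end{theorem}
\begin{proof}
Apply the construction to a system from Lemma~\ref{lem:pcp}. If the system is satisfiable, then $\OPT=U$ by Lemmas~\ref{lem:yes} and~\ref{lem:no}. Suppose instead that every assignment violates at least $\gamma n$ constraints. Put $\rho=\min\{\gamma/(2k),1/2\}$. By (\ref{eq:frac}), every schedule either has $D=\Omega(U)$, or satisfies $\E\min\{S,m-S\}\ge\rho m$ for a uniformly random pair $(v,\omega)$.

For $m=1$ the second alternative is impossible, so $D=\Omega(U)$.

For $m\ge m_0$, suppose that the second alternative holds. Let $\eps_i=1$ if the $i$th turn on the path to $\omega$ is to the left, and $\eps_i=-1$ otherwise. Let $x_i$ indicate that the tree job of $v$ at the node of this turn is completed. Then $\lambda=S/m$, and
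\[
\sum_i\eps_i(x_i-\lambda)=2(S_L-\ell S/m).
\]
Lemma~\ref{lem:walk} and (\ref{eq:dev}) give $D=\Omega(n\Lambda M\sqrt m)=\Omega(U/\sqrt m)$.

For $1<m<m_0$, take the instance for one host, and let $W=O(U)$ be its total weight. Add $m-1$ jobs of size $1$ and weight $W$ that need every slot. A schedule that omits one of them has weight at most $(m-1)W$. Hence the optimum grows by exactly $(m-1)W$, and a relative gap of $\Omega(1/m_0)$ remains.
\end{proof}

By Markov's inequality, a randomized algorithm with expected ratio $1-c/(2\sqrt m)$ would imply $\mathrm{NP}=\mathrm{RP}$. Thus, Theorems~\ref{thm:alg} and~\ref{thm:hard} match up to the constant.

\subsection{Monotone Constraint Systems}\label{sec:pcp}

We now prove Lemma~\ref{lem:pcp}. We follow the algebraic construction and composition of PCPs~\cite{AS,ALMSS}, arranging that all queries are translates of one random point. Translations of integer vectors preserve the lexicographic order, which will give monotonicity. The notation in this subsection is independent of the rest of the paper. We use three known results.

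\begin{itemize}
\item[(F1)] (Friedl and Sudan~\cite{FS}.) Let $p/\Delta$ exceed a suitable absolute constant, and let $F:\F_p^c\to\F_p$. Suppose that there are univariate polynomials $P_{x,y}$ of degree at most $\Delta$ with $\Pr_{x,y,\tau}[P_{x,y}(\tau)\ne F(x+\tau y)]=\delta\le1/10$. Then $F$ is within distance $2\delta$ of a polynomial of total degree at most $\Delta$.
\item[(F2)] (Alon et al.~\cite{AKKLR}; see also~\cite{BKSSZ}.) For fixed $r$ and $\delta>0$, let a Boolean function on an $\F_2$-vector space be $\delta$-far from every polynomial of degree at most $r$. Then $\sum_{I\subseteq[r+1]}\phi(o+\sum_{a\in I}h_a)\ne0$ with probability $\Omega_{r,\delta}(1)$, where $\phi$ is the function and $o,h_1,\dots,h_{r+1}$ are uniform. For a polynomial of degree at most $r$, the sum always vanishes.
\item[(F3)] (Bourgain and Yehudayoff~\cite{BY}.) There is a constant $c_0>0$ such that, for all large $s$, one can construct in polynomial time $O(1)$ strictly increasing partial maps $\psi_l$ from $[s]$ to $[s]$ with $|\bigcup_l\psi_l(A)|\ge(1+c_0)|A|$ whenever $|A|\le s/2$.
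\end{itemize}

\paragraph{Step 1: An outer test.}
Start with a SAT instance of large size $N$. Let $h=\lceil\log N\rceil$ and $H=\{0,\dots,h-1\}$. The Cook--Levin tableau gives an equivalent labeling problem on a square grid of polynomial size, with a fixed alphabet $\Sigma$ and constraints on the edges. The grid graph $H^{c/2}$ has a Hamiltonian path. Hence the square grid is a subgraph of the grid graph $H^c$, for some even $c=O(\log N/\log\log N)$.

We work over a prime field $\F_p$ that contains $H$ and $\Sigma$, with $p$ chosen below. Let $\Phi_0(x,a,b)=\prod_{\sigma\in\Sigma}(a-\sigma)$. For $i\in[c]$, interpolate a polynomial $\Phi_i(x,a,b)$ of degree less than $h$ in each $x_j$, and less than $|\Sigma|$ in $a$ and in $b$, as follows. For $x\in H^c$ and $a,b\in\Sigma$, it vanishes exactly when the labels $(a,b)$ are allowed on the edge $(x,x+e_i)$. If there is no constraint on this edge, or no such edge, then $\Phi_i(x,\cdot,\cdot)\equiv0$. Put $e_0=0$.

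A valid labeling extends to a polynomial $f$ of degree $O(ch)$. By the Combinatorial Nullstellensatz~\cite{Alon}, there are then polynomials $g_{ij}$ of degree $O(ch)$ such that
\begin{equation}\label{eq:id}
\Phi_i(x,f(x),f(x+e_i))=\sum_{j=1}^cg_{ij}(x)\prod_{a\in H}(x_j-a)\qquad(i=0,\dots,c).
\end{equation}
Conversely, any polynomials that satisfy (\ref{eq:id}) give a valid labeling.

Combine $f$ and the $g_{ij}$ into one polynomial $F$ on $G=\F_p^{c+1}$, whose slices at $x_{c+1}=0,1,\dots,c(c+1)$ are these polynomials. Its degree is at most some $\Delta=\Theta(ch+c^2)$ with $\Delta\ge ch+c^2$. Choose $p\in[\Delta^3,2\Delta^3]$. Then $|G|=N^{O(1)}$.

Let $\zeta:\F_p\to\F_p^c$ be a curve of degree at most $c$ with $\zeta(i)=e_i$ for $i=0,\dots,c$. For each $y\in G$, form a list of $2p^2$ shifts $a_{y,i}\in G$. The first half consists of the points $\tau y$, and the second half of the points $(\zeta(\tau),\tau')$. In each half, $(\tau,\tau')$ ranges over $\F_p^2$.

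We say that a word $W\in\F_p^{2p^2}$ is \emph{accepted at} $x\in G$ if the following conditions hold:
\begin{itemize}
\item its first half is a polynomial of degree at most $\Delta$ in $\tau$ alone;
\item its second half is a polynomial of degree at most $c\Delta$ in $(\tau,\tau')$;
\item its second half, read as the values $F(x+a_{y,i})$, satisfies (\ref{eq:id}) at $(x_1,\dots,x_c)$.
\end{itemize}
The second half contains all the values needed for the last condition. In a yes-instance, the words $(F(x+a_{y,i}))_i$ are all accepted. In a no-instance, for every function $F:G\to\F_p$ and all words $W_{x,y}$,
\begin{equation}\label{eq:outer}
\Pr_{x,y,i}\big[W_{x,y}\text{ is not accepted at }x,\text{ or }W_{x,y}(i)\ne F(x+a_{y,i})\big]\ge1/30 .
\end{equation}

To see this, suppose otherwise. Applying (F1) to the first halves shows that $F$ is within distance $4/30$ of a polynomial $P$ of degree at most $\Delta$. Now replace $F$ by $P$ in (\ref{eq:outer}) and restrict $i$ to the second half. Since $x+a_{y,i}$ is uniform, the event has probability at most $2/30+4/30=1/5$.

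On the other hand, $P$ violates one of the identities (\ref{eq:id}). By the Schwartz--Zippel lemma, it does so at half of the points $x$ or more. At such a point, an accepted word differs from the restriction of $P$ in at least half of the positions of its second half. The event thus has probability at least $1/4$, a contradiction.

\paragraph{Step 2: A constant number of queries.}
Put $b=\lceil(\log N)^{1/6}\rceil$; for large $N$ we have $b\ge\log p$. Acceptance at $x$ is decided by a circuit of size $(\log N)^{O(1)}$ that can be built in polynomial time. Hence, for a large constant $r$, it is expressed by equations over $\F_2$ of the form
\[
\sum_{\alpha,\alpha'\in[b]^r}Q_{\beta,\alpha,\alpha'}z_\alpha z_{\alpha'}=q_\beta\qquad(\beta\in[b]^r).
\]
Here $Q$ and $q$ depend on $x$. The unknowns include the gate values and the $b$-bit encodings of the symbols of $W$. We store $W(i)$ at the indices $\{\alpha(i)\}\times[b]$, for some fixed $\alpha(i)\in[b]^{r-1}$.

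Regard $z$ and $q$ as $r$-linear forms on $\F_2^b$. Grouping the $a$th coordinates of all indices, regard $Q$ as an $r$-linear form on $\F_2^{b^3}$, and $T=Q\otimes z\otimes z$ as one on $\F_2^{b^5}$. Represent a symbol $s\in\F_2^b$ by the form $e_1\otimes\dots\otimes e_1\otimes s$. After padding with zeros, all these forms are functions on $V=(\F_2^{b^5})^r$.

For a function $\phi:V\to\F_2$ and a base point $o\in V$, define
\[
\phi[v_1,\dots,v_r]=\sum_{I\subseteq[r]}\phi\Big(o+\sum_{a\in I}v_a\Big),
\]
where $v_a$ is placed in the $a$th component of $V$. If $\phi$ is $r$-linear, this equals $\phi(v_1,\dots,v_r)$. If $\phi$ has degree at most $r$, it is an $r$-linear form that does not depend on $o$.

The proof consists of Boolean tables on $\Gamma=G\times V$. There is one table $\Psi$, and there are two tables $Z_y,T_y$ for each $y\in G$. In an honest proof, $\Psi(x,\cdot)$ represents $F(x)$, while $Z_y(x,\cdot)$ and $T_y(x,\cdot)$ are the forms $z$ and $T$ for the word $W_{x,y}$.

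The verifier picks $(x,o)\in\Gamma$, $y$ and $i$ uniformly. It sets $\phi_1=\Psi(x+a_{y,i},\cdot)$, $\phi_2=Z_y(x,\cdot)$ and $\phi_3=T_y(x,\cdot)$, and runs four tests with independent uniform vectors.
\begin{enumerate}
\item The test of (F2), with base point $o$, on each of $\phi_1,\phi_2,\phi_3$.
\item $\phi_3[(u_a\otimes v_a\otimes v'_a)_a]=Q((u_a)_a)\,\phi_2[(v_a)_a]\,\phi_2[(v'_a)_a]$, for $u_a\in\F_2^{b^3}$ and $v_a,v'_a\in\F_2^b$.
\item $\phi_3[(\iota(v_a))_a]=q((v_a)_a)$, for $v_a\in\F_2^b$, where $\iota(v)=\sum_{j,l,l'\in[b]}v(j)\,e_{(j,l,l')}\otimes e_l\otimes e_{l'}$.
\item $\phi_2[e_{\alpha(i)_1},\dots,e_{\alpha(i)_{r-1}},v]=\phi_1[e_1,\dots,e_1,v]$, for $v\in\F_2^b$.
\end{enumerate}
An honest proof passes all tests.

For soundness, replace each function $\Psi(x,\cdot)$, $Z_y(x,\cdot)$, $T_y(x,\cdot)$ by a nearest polynomial of degree at most $r$, and take its $r$-linear form. This decodes a symbol $F(x)$, tensors $z$ and $T$, and hence a word $W_{x,y}$. Invalid encodings of field elements are read as $0$. Fix $x,y,i$ for which the event in (\ref{eq:outer}) occurs, and a sufficiently small constant $\delta=\delta(r)$.

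If some $\phi_l$ is $\delta$-far from its polynomial, Test 1 rejects with constant probability. Otherwise, each query is uniform in $V$, so all values read agree with the decoded forms except with probability $O(2^r\delta)$. One of three things must happen: $T\ne Q\otimes z\otimes z$; or $T=Q\otimes z\otimes z$ but $z$ violates an equation; or the two encodings of the $i$th symbol differ. Accordingly, Test 2, 3 or 4 compares two different multilinear forms in at most $3r$ uniform vector arguments. These differ with probability at least $2^{-3r}$. Thus, in a no-instance the verifier rejects with probability at least a constant $\gamma_0>0$.

Call $y$, $i$ and the random vectors of the tests the \emph{seed} $e$; it does not include $(x,o)$. There are polynomially many seeds. The verifier makes $O(1)$ queries. Each reads a table at the point $(x,o)+s$, where both the table and the shift $s\in\Gamma$ depend only on the seed.

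\paragraph{Step 3: A monotone layout.}
Write $\Gamma=\prod_{a=1}^D\mathbb Z_{n_a}$, where $D=c+1+rb^5=O(\log N/\log\log N)$. Represent its elements by the integer points of $\prod_a[0,n_a)$. Let $\Omega$ and $\Omega^+$ be the sets of integer points of $\prod_a[0,Dn_a)$ and $\prod_a[0,(D+1)n_a)$. Then $|\Omega^+|=|\Gamma|(D+1)^D=N^{O(1)}$ and $|\Omega|\ge|\Omega^+|/3$.

We now index the tables by $\Omega^+$. For each pair $\sigma=(e,u)$ with $u\in\Gamma$, and each $g\in\Omega$, create a constraint. It applies the test with seed $e$ at the base point $g+u$, reduced into $\Gamma$. A query with shift $s$ reads position $g+\langle u+s\rangle$, where $\langle u+s\rangle$ is the representative of $u+s\in\Gamma$ and the outer sum is over the integers.

The periodic extension of an honest proof satisfies all these constraints. For fixed $g$, the points $g+\langle u\rangle$, $u\in\Gamma$, form a complete set of residues, and the constraints with this $g$ are a copy of the verifier's tests. Hence, in a no-instance, every assignment violates at least a $\gamma_0$ fraction of the constraints.

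Finally, we use expander replacement~\cite{PY}. Give each $\sigma$ private copies of the three tables that it reads. The variables are now the triples $(l,\sigma,g)$ with $l\in\{1,2,3\}$ and $g\in\Omega^+$. Order them lexicographically, with the pairs $\sigma$ sorted first by $y$, and with $\Omega^+$ in lexicographic order. The pairs $\sigma$ that use any given table form an interval. Place the maps of (F3) on this interval. For each map $\psi$, each $\sigma$ in its domain and each $g$, add a constraint that equates $(l,\sigma,g)$ and $(l,\psi(\sigma),g)$.

List the test constraints by $(\sigma,g)$, and color their incidences by the index of the query. Group the equality constraints by $l$ and by the index of the map, and list each group by $(\sigma,g)$. Use two new colors for the two sides of each group. Translations and the maps $\psi$ are strictly increasing, so each of these $O(1)$ colors is an increasing matching.

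Let $n$ be the number of variables; there are at least $n/9$ test constraints. A yes-instance remains satisfiable. In a no-instance, take any assignment and decode each table entry by the majority of its copies. Suppose that $d$ variables disagree with their majorities. By (F3), at least $c_0d$ equalities are violated. Also, at least $\gamma_0n/9-O(d)$ test constraints are violated. The total is $\Omega(n)$, which proves Lemma~\ref{lem:pcp}. \qed

\section{Resource Minimization}\label{sec:min}

In \MM\ no jobs have to be selected, and Lemmas~\ref{lem:table} and~\ref{lem:dom} reduce the problem to bin packing.

\begin{theorem}
For \MM\ with one resource and arbitrary windows, a schedule on $\OPT+O(\log^2(\OPT+1))$ hosts can be found in deterministic polynomial time. A schedule on $\OPT+O(\log(\OPT+1))$ hosts can be found in expected polynomial time.
\end{theorem}
\begin{proof}
Fix $y_j=1$ for all $j$ in the LP, and run the procedure of Lemma~\ref{lem:lp} for $m=1,2,\dots,n$. It first succeeds for some $m\le\OPT$, and gives profiles $x$ with $B(x_t)\le\OPT+1$. Apply Lemma~\ref{lem:table} to each size class. By Lemma~\ref{lem:dom}, the set $A$ of jobs in any slot satisfies $B(\mathbf 1_A)\le\OPT+3$. Packing each slot by (B2) gives the first bound. For the second, use the algorithm of Hoberg and Rothvoss~\cite{HR}, which packs $A$ into $B(\mathbf 1_A)+O(\log(B(\mathbf 1_A)+2))$ bins in expected polynomial time.
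\end{proof}

\end{document}
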